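# A dimension formula for secant varieties of Segre products with a large projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be any projective variety of dimension $m\ge 2$ and let $c\ge m^4$. We give a formula for the dimension of every secant variety of the Segre product $Y\times\mathbf P^{c-1}$. Each subvariety of $Y$ through $s$ general points yields an elementary upper bound for the dimension of the $s$-secant variety, and we prove that the least of these bounds is attained. No hypothesis is placed on the embedding of $Y$, on its singularities, or on $s$. The same formula computes the Grassmann secant varieties studied by Terracini. We also obtain a criterion for uniqueness of decompositions that applies up to the last subgeneric rank. The paper ends with examples and questions about Segre varieties.

## 1. Introduction

We work over $\mathbf C$. If $W$ is a vector space and $B\subseteq \mathbf P(W)$, we write $\langle B\rangle\subseteq W$ for the vector subspace spanned by $B$, and $h(B)$ for its dimension. The *$s$-secant variety* $\sigma_s(X)$ of a variety $X\subseteq\mathbf P^N$ is the closure of the union of the spans of $s$ points of $X$. It is *defective* if its dimension is less than $\min\{N,\ s(\dim X+1)-1\}$. We call $X$ *$s$-identifiable* if a general point of $\sigma_s(X)$ lies in the span of only one set of $s$ points of $X$.

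Let $Y\subseteq\mathbf P(W)$ be irreducible and nondegenerate of dimension $m\ge2$, and put $w=\dim W$. Let $C$ be a vector space of dimension $c$, and let
$$X=Y\times\mathbf P(C)\subseteq\mathbf P(W\otimes C).$$
Fix a set $S$ of $s$ very general points of $Y$. A closed subset $B\subseteq Y$ is *admissible* if it has pure dimension and contains $S$. It need not be irreducible. Our goal is to prove that, for $c\ge m^4$ and every $s$,
$$\dim\sigma_s(X)+1=\min_{B\ \mathrm{admissible}}\ \bigl\{\,c\,h(B)+s\operatorname{codim}_Y B\,\bigr\}.\tag{1}$$

The choices $B=S$ and $B=Y$ together give the expected dimension. Thus (1) says that every defect comes from a subvariety of small span through the general points, and that one such subvariety accounts for the whole defect.

In Section 2 we translate the problem into one about arrangements of subspaces. In Section 3 we solve it for arrangements whose members are permuted by enough symmetries. In Section 4 we construct the minimizing subvariety and prove (1). In Section 5 we show that $X$ is $s$-identifiable when $s\le w-m-1$ and the minimum is attained only by finite sets. Section 6 contains examples and open questions.

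Two problems motivate this work. The first goes back to Terracini [Te]: find the dimension of the family of $c$-dimensional subspaces of $W$ that lie in the span of $s$ points of $Y$. This is equivalent to finding $\dim\sigma_s(X)$ [DF, BBCC]. The answer is known for curves [CC2], and for arbitrary $Y$ when $s\le c$ [BL, BBCC]. Special cases with $s>c$ are studied in [CCo]. For homogeneous $Y$, the results of [BC] settle all $s$ outside an interval around the expected generic rank. We know of no earlier formula valid for arbitrary $Y$ and all $s$.

The second is the classification of defective Segre varieties proposed by Abo, Ottaviani and Peterson [AOP, Question 6.6]. We do not prove their conjecture. Their unbalanced defects [AOP, Section 4] correspond to the case of (1) in which $B$ is a linear section, and the other defects on their list also arise from admissible subvarieties. Formula (1) shows that, for every variety $Y$, there is no other source of defect once $c\ge m^4$.

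## 2. Basic linear algebra for Segre products

**Definition 2.1.** An *arrangement* is a finite dimensional vector space $M$ with subspaces $M_1,\dots,M_s$.

- We put $r_i(M)=\dim M/M_i$, and $M_P=\bigcap_{i\in P}M_i$ for $P\subseteq[s]=\{1,\dots,s\}$.
- A subspace $J\subseteq M$ is an arrangement with $J_i=J\cap M_i$. The quotient $M/J$ is an arrangement with the images of the $M_i$. Then $r_i(M)=r_i(J)+r_i(M/J)$.
- For arrangements $J$ and $Q$, $\operatorname{Hom}(J,Q)$ is the space of linear maps $u\colon J\to Q$ with $u(J_i)\subseteq Q_i$ for all $i$.
- For $x=(x_1,\dots,x_s)\in C^s$, let $\mathcal H_x(M)$ be the space of linear maps $H\colon C\to M$ with $H(x_i)\in M_i$ for all $i$. Its dimension for general $x$ is denoted by $\rho(M)$.
- We put $\varphi(M)=c\dim M-\sum_i r_i(M)$.

Counting equations gives $\rho\ge\varphi$. The sequence $0\to\mathcal H_x(J)\to\mathcal H_x(M)\to\mathcal H_x(M/J)$ is exact. Hence
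$$\varphi(J)\le\rho(J)\le\rho(M)\le\rho(J)+\rho(M/J).\tag{2}$$

Write $S=\{y_1,\dots,y_s\}$. Let $I\subseteq W^\vee$ be the space of linear forms vanishing on $S$. Let $I_i\subseteq I$ consist of those which also vanish on the affine tangent space $\widehat T_{y_i}Y$. This is an arrangement with $r_i(I)\le m$.

**Lemma 2.2.** *For every $c$, the codimension of $\sigma_s(X)$ is $\rho(I)$. For every admissible $B$,*
$$\dim\sigma_s(X)+1\le c\,h(B)+s\operatorname{codim}_YB .$$

*Proof.* The affine tangent space to $X$ at $y_i\otimes x_i$ is $y_i\otimes C+\widehat T_{y_i}Y\otimes x_i$. View a linear form on $W\otimes C$ as a map $H\colon C\to W^\vee$. It kills all $s$ tangent spaces exactly when $H\in\mathcal H_x(I)$. Terracini's lemma gives the first statement.

The space $J=\langle B\rangle^\perp\subseteq I$ has dimension $w-h(B)$. Its elements vanish on the Zariski tangent spaces of $B$, so $r_i(J)\le\operatorname{codim}_YB$. Now apply (2). $\square$

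The *slope* of a nonzero arrangement is
$$\mu(M)=\frac{s\dim M}{\sum_i r_i(M)}\in[1,\infty].$$
Note that $\varphi(M)$ has the sign of $\mu(M)-s/c$. We call $M$ *semistable* if $\mu(J)\le\mu(M)$ for all nonzero proper $J\subset M$, and *stable* if these inequalities are strict.

We use the following standard facts on filtered vector spaces (see [FW, Section 4] and [R]).

- $M$ has a unique Harder–Narasimhan (HN) filtration, whose factors are semistable with strictly decreasing slopes $\mu_{\max}(M)>\dots>\mu_{\min}(M)$.
- Subspaces of $M$ have slope at most $\mu_{\max}(M)$, and quotients have slope at least $\mu_{\min}(M)$. If $\mu_{\min}(J)>\mu_{\max}(Q)$, then $\operatorname{Hom}(J,Q)=0$.
- A semistable arrangement has a filtration with stable factors of the same slope. These factors are unique up to order and isomorphism.

**Definition 2.3.** An arrangement $M$ is *symmetric* if for every even permutation $\pi$ of $[s]$ there are a field automorphism $\tau$ of $\mathbf C$ and a $\tau$-semilinear bijection $g\colon M\to M$ with $g(M_i)=M_{\pi(i)}$ for all $i$.

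If $M$ is symmetric and $s\ge3$, then $\dim M_P$ depends only on $|P|$. The common value $r$ of the $r_i(M)$ is called the *rank* of $M$, and $\mu(M)=\dim M/r$.

Fix a countable algebraically closed field $k_0\subset\mathbf C$ over which $Y$ is defined. From now on, "very general" means that $(y_1,\dots,y_s)$ is a generic point of $Y^s$ over $k_0$. Every permutation of the $y_i$ is then induced by an automorphism of $\mathbf C$ over $k_0$. Hence $I$ is symmetric.

**Lemma 2.4.** *Let $s\ge5$ and let $M$ be symmetric.*

*(i) The steps and factors of the HN filtration of $M$ are symmetric.*

*(ii) If $M$ is semistable and $\dim M<s$, then its stable factors are symmetric.*

*Proof.* Part (i) follows from uniqueness of the filtration.

For (ii), the triples $(\pi,\tau,g)$ of Definition 2.3 form a group mapping onto the alternating group $A_s$. By twisting scalars and relabelling subspaces, this group permutes the isomorphism classes of stable factors. There are fewer than $s$ such classes. The stabilizer of a class therefore maps to a subgroup of $A_s$ of index less than $s$. Since $s\ge5$, that subgroup is $A_s$. $\square$

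## 3. Symmetric arrangements

In this section we compute $\rho(M)$ for every symmetric arrangement of rank at most $m$. The first step is to show that the subspaces of a semistable symmetric arrangement impose independent conditions until they almost exhaust it. The argument adapts the stationarity lemma of Ådlandsvik [Å]; see also [BC].

**Lemma 3.1.** *Let $s\ge 3$ and let $M$ be symmetric and semistable of rank $r\ge1$. Let $q_0$ be the largest $q\le s$ such that $M\to\bigoplus_{i\in P}M/M_i$ is surjective when $|P|=q$. Then*
$$q_0\ge\mu(M)-\frac{r-1}{2},$$
*and $M_P=0$ whenever $|P|\ge q_0+r-1$.*

*Proof.* For $|P|=q<s$ and $p\notin P$, put $k_q=\dim M_P-\dim M_{P\cup\{p\}}$. This is the dimension of the image of $M_P$ in $M/M_p$, so $r=k_0\ge k_1\ge\cdots$. We claim that $0<k_q=k_{q+1}<r$ is impossible.

Suppose it holds, and put $\delta=r-k_q$. In $M^\vee$ let $T_i=M_i^\perp$ and $T_P=\sum_{i\in P}T_i$. Then $T_p\cap T_P$ has dimension $\delta$ whenever $p\notin P$ and $|P|\in\{q,q+1\}$. Any two such sets $P$ are joined by a chain of inclusions. So this intersection is a subspace $K_p$ independent of $P$. Consequently:

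> $(*)$ If $\sum v_i=0$, with $v_i\in T_i$ and at most $q+2$ indices, then each $v_i$ lies in $K_i$.

Put $F=\sum_{p}K_p$, and fix $P$ with $|P|=q$. For $p\notin P$ we have $K_p\subseteq T_P$, so $(*)$ gives $F=\sum_{i\in P}K_i$. Hence $\dim F\le q\delta$. Applying $(*)$ to $q+2$ indices containing $P$ shows that the direct sum of the corresponding spaces $T_i/K_i$ injects into $M^\vee/F$.

Thus $J=F^\perp$ has rank $r-\delta$ and dimension at least $(q+2)(r-\delta)$. The quotient $M/J$ has rank $\delta$ and dimension at most $q\delta$. So $\mu(J)\ge q+2$ and $\mu(M/J)\le q$, contrary to semistability. This proves the claim.

It follows that $k_{q_0+t}\le\max\{0,\,r-1-t\}$ for $t\ge 0$. Also $M_{[s]}=0$, since otherwise this subspace would have infinite slope. Therefore
$$\dim M=\sum_q k_q\le q_0r+\frac{r(r-1)}2,$$
and both statements follow. $\square$

The next lemma bounds the number of first order deformations of a subspace. What matters is that its error term depends only on the rank.

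**Lemma 3.2.** *Let $M$ be as in Lemma 3.1, with $\dim M\le s/2$. Let $J\subset M$ and $Q=M/J$. Assume that $\dim J_P$ and $\dim Q_P$ depend only on $|P|$, and that $Q_{[s]}=0$. Assume that $\kappa=r_i(J)$ and $\gamma=r_i(Q)$ are positive, and put $\Delta=\kappa\dim Q-\gamma\dim J$. Then*
$$\dim\operatorname{Hom}(J,Q)\le\Delta+\kappa\gamma(r-1).$$

*Proof.* Put $q_1=q_0+r-1$. Since $q_0r\le\dim M$, we have $q_1\le\dim M\le s/2$. Let $\kappa_q$ be the dimension of the image of $J_{[q]}$ in $J/J_p$ for $p>q$. It does not depend on $p$. Since $J_{[q_1]}=0$,
$$\kappa=\kappa_0\ge\kappa_1\ge\dots\ge\kappa_{q_1}=0,\qquad\sum_q\kappa_q=\dim J.$$

For each $q<q_1$ choose $\kappa_q-\kappa_{q+1}$ general elements of $J_{[q]}$. This gives elements $f_1,\dots,f_\kappa$, with $f_l\in J_{[q(l)]}$ say, whose images form a basis of $J/J_p$ for every $p>q_1$. Moreover
$$\sum_l q(l)=\sum_q q(\kappa_q-\kappa_{q+1})=\dim J-\kappa .$$

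We claim that $u\in\operatorname{Hom}(J,Q)$ is determined by the $u(f_l)$. If they all vanish, then $u(J)\subseteq Q_p$ for all $p>q_1$, and there are at least $s/2\ge\dim Q$ such indices. The successive drops of $\dim Q_P$, as $|P|$ grows, are nonincreasing, and $Q_{[s]}=0$. So $\dim Q_P$ decreases strictly until it is zero. Hence $Q_P=0$ for $|P|\ge\dim Q$, and $u=0$.

Now $u(f_l)\in Q_{[q(l)]}$. The map $Q\to\bigoplus_{i\le q_0}Q/Q_i$ is surjective because the corresponding map for $M$ is. Since $q(l)\le q_0+r-2$ and $r\ge2$,
$$\dim Q_{[q(l)]}\le\dim Q-\gamma\min\{q(l),q_0\}\le\dim Q-\gamma\,q(l)+\gamma(r-2).$$
The sum over $l$ is $\kappa\dim Q-\gamma(\dim J-\kappa)+\kappa\gamma(r-2)$, which is the stated bound. $\square$

**Definition 3.3.** An arrangement $M$ is *regular* if the following hold.

- $\rho(M)=\max\{0,\varphi(M)\}$.
- If $\varphi(M)>0$ and $x$ is general, then the spaces $H(C)$, for $H\in\mathcal H_x(M)$, together span $M/M_i$ for each $i$.

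Arrangements of rank zero are regular.

**Proposition 3.4.** *Let $s>c\ge m^4$. Let $M$ be symmetric and stable of rank $1\le r\le m$, with $\dim M\le s/2$. Then $M$ is regular.*

*Proof.* We may assume $\rho=\rho(M)>0$. Consider the pairs $(x,H)$ with $\dim\mathcal H_x(M)=\rho$ and $H\in\mathcal H_x(M)$. They form a vector bundle $\mathcal V$ over an open subset of $C^s$. So $\mathcal V$ is irreducible of dimension $sc+\rho$. To each pair attach
$$J=\bigcap_{i}\bigl(H(C)+M_i\bigr),\qquad Q=M/J.$$
Then $H(C)\subseteq J$, each map $C\to J/J_i$ is surjective, and $Q_{[s]}=0$.

The numbers $\dim J_P$ and $\dim Q_P$ are constant on a dense open subset of $\mathcal V$. Each symmetry of $M$ induces a Zariski homeomorphism of $\mathcal V$ which relabels the indices. So these constants depend only on $|P|$. Put $\kappa=r_i(J)$.

On this open set we have a morphism $(x,H)\mapsto J$ to a Grassmannian. Along its image each $J\cap M_i$ has constant dimension. A tangent vector to the image at a general point therefore maps $J_i$ into $Q_i$. Hence the image has dimension at most $\dim\operatorname{Hom}(J,Q)$.

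A point of a fibre consists of a map $H\colon C\to J$ and of vectors $x_i\in\ker(C\to J/J_i)$. So the fibres have dimension at most $c\dim J+s(c-\kappa)$. We obtain
$$\rho\le\dim\operatorname{Hom}(J,Q)+\varphi(J).\tag{3}$$

If $\kappa=r$, then $J=M$. In this case (3) gives $\rho=\varphi(M)$, and $H(C)$ spans each $M/M_i$, as required.

Suppose $\kappa<r$. Then $J$ is a nonzero proper subspace. Stability gives $\kappa\ge1$ and
$$\Delta=\kappa\dim M-r\dim J\ge1 .$$
This is the number $\Delta$ of Lemma 3.2. We also have $\varphi(J)=\frac\kappa r\varphi(M)-\frac cr\Delta$. By (3) and Lemma 3.2,
$$\rho\le\frac\kappa r\,\varphi(M)+\kappa(r-\kappa)(r-1)-\Bigl(\frac cr-1\Bigr)\Delta\le\frac\kappa r\,\varphi(M).$$
The last step uses $c/r-1\ge m^3-1\ge r^2(r-1)/4$. Since $\rho>0$, we get $\varphi(M)>0$ and then $\rho<\varphi(M)$. This contradicts (2). $\square$

**Proposition 3.5.** *Let $s>c\ge m^4$. Let $M$ be symmetric and semistable of rank $1\le r\le m$, with $\dim M>s/2$. Then $M$ is regular.*

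*Proof.* By Lemma 3.1 and $s>m^4$,
$$q_0\ge\frac{s}{2m}-\frac{m-1}2\ge\frac{s\,(m^3-m+1)}{2m^4}\ge\frac{3s}{c}\ge\Bigl\lceil\frac sc\Bigr\rceil+1 .$$
Divide $[s]$ into sets $P_1,\dots,P_c$ of size at most $\lceil s/c\rceil$. For $i\in P_l$, let $x_i$ be the $l$-th vector of a basis of $C$. Then $\mathcal H_x(M)=\bigoplus_l M_{P_l}$, which has dimension $\varphi(M)$. By semicontinuity $\rho(M)=\varphi(M)$, and the spaces $\mathcal H_x(M)$ form a vector bundle near this $x$.

If $i\notin P_l$, then $M_{P_l}$ maps onto $M/M_i$, because $|P_l|+1\le q_0$. So the spanning condition holds at this $x$, and hence for general $x$. $\square$

**Theorem 3.6** (Arrangement Theorem). *Let $c\ge m^4$, and let $M$ be symmetric with all $r_i(M)\le m$. Let $J$ be the step of its HN filtration formed by the factors of slope at least $s/c$. Then*
$$\rho(M)=\varphi(J)\qquad\text{and}\qquad\rho(M/J)=0 .$$
*If $s>c$ and $\mu_{\min}(M)>s/c$, then $M$ is regular.*

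*Proof.* If $s\le c$, then $J=M$, since all slopes are at least $1$. General $x_i$ are linearly independent, so $\rho(M)=\varphi(M)$.

Let $s>c$. Refine the HN filtration by breaking each factor of dimension at most $s/2$ into stable factors. By Lemma 2.4 and Propositions 3.4 and 3.5, all factors of the refined filtration are regular. Those of $J$ have $\rho=\varphi$, and those of $M/J$ have $\rho=0$. By (2), we get $\rho(M/J)=0$ and $\varphi(J)\le\rho(M)\le\varphi(J)$.

If $\mu_{\min}(M)>s/c$, every factor has $\rho=\varphi>0$. Let $M'\subset M''$ be consecutive steps and let $x$ be general. Comparing dimensions shows that $\mathcal H_x(M'')\to\mathcal H_x(M''/M')$ is surjective. The spanning condition therefore passes from $M'$ and $M''/M'$ to $M''$, and by induction to $M$. $\square$

**Remark 3.7.** The number $\rho(M)$ is the dimension of a space of homomorphisms from a general representation of the subspace quiver to a fixed one. Counts such as (3) go back to Schofield [Sc]. Crawley-Boevey [CB] proved a formula of the above type in the limit where the general dimension vector is replaced by large multiples. Effective multiples are given in [BDFHMT]. For secant varieties the dimension vector is $(c;1,\dots,1)$, and one cannot pass to a multiple. Symmetry takes over that role through Lemma 3.2.

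## 4. The dimension of the secant varieties

It remains to show that the subspace $J\subseteq I$ of Theorem 3.6 cuts out a subvariety of the right dimension.

**Proposition 4.1.** *Let $c\ge m^4$. Let $J$ be a step of the HN filtration of $I$ such that all HN slopes of $Q=I/J$ are at most $s/c$, and put $\kappa=r_i(J)$. Then the zero scheme of $J$ in $Y$ is smooth of codimension $\kappa$ at every $y_i$.*

*Proof.* Let $J'$ and $Q'$ be the arrangements with $s-1$ subspaces obtained by forgetting the index $1$. We first show that
$$\operatorname{Hom}(J',Q')=0.\tag{4}$$

We may assume that $J$ and $Q$ are nonzero. Put $\alpha=\mu_{\min}(J)$ and $\beta=\mu_{\max}(Q)$. Then $\alpha>\beta$ and $1\le\beta\le s/c$, so $s\ge c\ge16$. By Lemma 2.4(i), $\beta$ is a fraction with denominator at most $m$, and so is $\alpha$ unless it is infinite. In particular $\alpha\ge\beta+1/m^2$. The arrangements $J'$ and $Q'$ are symmetric in the remaining indices.

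Let $N$ be the first HN step of $Q'$, and let $n$ be its rank. Regarding $N$ as a subspace of $Q$ gives $s\dim N\le\beta\,((s-1)n+m)$. Hence
$$\dim N-\beta n\le \frac mc<\frac1m .$$
The left side is a fraction with denominator at most $m$, so it is at most zero. Thus $\mu_{\max}(Q')\le\beta$.

Now let $N$ be the last HN factor of $J'$, and let $n$ be its rank. If $n=0$, its slope is infinite. Otherwise, regarding $N$ as a quotient of $J$ gives $s\dim N\ge\alpha(s-1)n$. Hence
$$\mu_{\min}(J')\ge\Bigl(\beta+\frac1{m^2}\Bigr)\Bigl(1-\frac1s\Bigr)\ge\beta+\frac1{2m^2}-\frac1c>\beta .$$
This proves (4).

By uniqueness of the HN filtration, $J$ is defined over the field $k_0(y_1,\dots,y_s)$. It is therefore the value at $S$ of a rational map from $Y^s$ to a Grassmannian of $W^\vee$. Near $S$, the values of this map vanish at the corresponding $s$ points and have rank $\kappa$ at each of them.

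Keep $y_2,\dots,y_s$ fixed, and let $j(y)$ be the value at $(y,y_2,\dots,y_s)$. Let $K\subseteq T_{y_1}Y$ be the common kernel of the differentials of the elements of $J$. It has dimension $m-\kappa$. Take $v\in K$, and let $u\colon J\to W^\vee/J$ be the derivative of $j$ in the direction $v$.

Choose an arc $y(t)$ through $y_1$ with tangent $v$, and extend $f\in J$ to a family $f_t\in j(y(t))$. Differentiate the identities $f_t(y(t))=0$ and $f_t(y_i)=0$ for $i\ge2$. Since $df(v)=0$, the derivative $\dot f$ vanishes on $S$. So $u$ takes values in $Q$.

If $f\in J_i$ with $i\ge2$, then by constancy of the rank we can choose $f_t$ vanishing on $\widehat T_{y_i}Y$. Hence $u(J_i)\subseteq Q_i$ for $i\ge2$. By (4), $u=0$.

Thus $dj$ has rank at most $\kappa$ at the generic point $y_1$. In characteristic zero, the fibre of $j$ through $y_1$ then has dimension at least $m-\kappa$. Every point $y$ of this fibre is a zero of $j(y)=J$. The tangent space to the zero scheme of $J$ at $y_1$ is $K$, so the scheme is smooth of dimension $m-\kappa$ there. The same argument applies to the other $y_i$. $\square$

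**Theorem 4.2** (Dimension Theorem). *Let $c\ge m^4$. For every $s$,*
$$\dim\sigma_s\bigl(Y\times\mathbf P^{c-1}\bigr)+1=\min_{B\ \mathrm{admissible}}\bigl\{\,c\,h(B)+s\operatorname{codim}_YB\,\bigr\}.$$
*The minimum is attained by a subvariety $B_S$ which is smooth along $S$. As $S$ varies, the linear spaces $\mathbf P(\langle B_S\rangle\otimes C)$ sweep out a dense subset of the secant variety.*

*Proof.* Let $J\subseteq I$ be the subspace of Theorem 3.6, and put $\kappa=r_i(J)$. Let $B=B_S$ be the union of the components of its zero locus which meet $S$. By Proposition 4.1, $B$ is admissible of codimension $\kappa$ and smooth along $S$.

Since $J\subseteq\langle B\rangle^\perp$, Lemma 2.2 and Theorem 3.6 give
$$c\,h(B)+s\kappa\le c\,(w-\dim J)+s\kappa=cw-\varphi(J)=\dim\sigma_s(X)+1 .$$
Lemma 2.2 gives the opposite inequality for every admissible set. This proves the formula, and shows that $J=\langle B\rangle^\perp$.

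Consequently $Q=I/J$ is the space of linear forms on $\langle B\rangle$ which vanish on $S$, and $Q_i$ consists of those which also vanish on $\widehat T_{y_i}B$. The equality $\rho(Q)=0$ says that, for general $x$, the tangent spaces to $B\times\mathbf P(C)$ at the points $y_i\otimes x_i$ span $\langle B\rangle\otimes C$. Hence $\mathbf P(\langle B\rangle\otimes C)\subseteq\sigma_s(X)$. This linear space contains all sums $\sum y_i\otimes x_i$, which gives the last statement. $\square$

For $c\le s\le w$, let $G_{c,s}(Y)$ be the closure, in the Grassmannian, of the set of $c$-dimensional subspaces of $W$ contained in the span of $s$ independent points of $Y$. By [BBCC, Section 5],
$$\dim\sigma_s(X)=\dim G_{c,s}(Y)+c^2-1.$$
This gives the following answer to Terracini's problem.

**Corollary 4.3.** *If $m^4\le c\le s\le w$, then*
$$\dim G_{c,s}(Y)=\min_{B\ \mathrm{admissible}}\bigl\{\,c\,(h(B)-c)+s\operatorname{codim}_YB\,\bigr\}.$$
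*In particular, a general $c$-dimensional subspace of $W$ lies in the span of $s$ points of $Y$ if and only if every admissible $B$ lies on at most $\frac sc\operatorname{codim}_YB$ independent hyperplanes.*

## 5. Uniqueness of decompositions

We use the trisecant lemma in the following form [CC1, Proposition 2.6]: if $s\le w-m-1$, then the span of $s$ general points of $Y$ contains no other point of $Y$. The device of varying the coefficients of a decomposition while the tangent space stays fixed comes from the theory of weak defectivity of Chiantini and Ciliberto.

**Theorem 5.1.** *Let $c\ge m^4$ and $s\le w-m-1$. Suppose that*
$$c\,\bigl(h(B)-s\bigr)>s\dim B\tag{5}$$
*for every admissible $B$ of positive dimension. Then $Y\times\mathbf P^{c-1}$ is $s$-identifiable.*

*Proof.* If $s\le c$, then a general $z=\sum y_i\otimes x_i$, viewed as a map $C^\vee\to W$, has image $\langle S\rangle$. The trisecant lemma recovers $S$. So assume $s>c$.

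Condition (5) says that the minimum in (1) equals $s(c+m)$ and is attained only by finite sets. We first show that $\mu_{\min}(I)>s/c$.

Let $J$ be the HN step formed by the factors of slope strictly greater than $s/c$. Factors of slope $s/c$ have $\varphi=0$, so $\varphi(J)=\rho(I)$ by Theorem 3.6. If $J\ne I$, then $J$ has rank less than $m$. Proposition 4.1 then produces an admissible $B$ of positive dimension, and it attains the minimum by the computation in Theorem 4.2. This is excluded, so $J=I$.

By Theorem 3.6, $I$ is regular with $\varphi(I)>0$. Its rank is $m$, because $\varphi(I)=\rho(I)=cw-s(c+m)$.

The addition map, from $s$-tuples in the cone over $X$ to the cone over $\sigma_s(X)$, is generically finite. Let $z$ be a very general point of its image, and suppose
$$z=\sum y_i\otimes x_i=\sum y_i'\otimes x_i'.$$
Both tuples are very general, and the addition map is a local isomorphism at each. Let $T$ be the tangent space to the cone over $\sigma_s(X)$ at $z$. Let $Z\subseteq Y$ be the common zero locus of the spaces $H(C)$ for $H\in T^\perp$. By regularity, applied to each decomposition, all the $y_i$ and $y_i'$ are isolated points of $Z$.

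For $\lambda$ near $(1,\dots,1)$, put $z_\lambda=\sum\lambda_i\,y_i\otimes x_i$. The tangent space at $z_\lambda$ is still $T$. The second decomposition deforms to a decomposition $z_\lambda=\sum y_i'(\lambda)\otimes x_i'(\lambda)$. Then $y_i'(\lambda)\otimes C\subseteq T$, so $y_i'(\lambda)\in Z$. Since $y_i'$ is isolated in $Z$, the point $y_i'(\lambda)$ of $Y$ is constant.

Thus $z_\lambda\in\langle y_1',\dots,y_s'\rangle\otimes C$ for all such $\lambda$. So every $y_i$ lies in $\langle y_1',\dots,y_s'\rangle$. By the trisecant lemma the two sets of points of $Y$ coincide. They are linearly independent, so the two decompositions coincide. $\square$

**Corollary 5.2.** *Let $c\ge m^4$ and $s\le w-m-1$, and suppose that $\dim\sigma_s(Y\times\mathbf P^{c-1})=s(c+m)-1$.*

*(i) If $c$ divides none of $s,2s,\dots,ms$, then $Y\times\mathbf P^{c-1}$ is $s$-identifiable.*

*(ii) $Y\times\mathbf P^{c'-1}$ is $s$-identifiable for every $c'>c$.*

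*Proof.* By Lemma 2.2, $c\,(h(B)-s)\ge s\dim B$ for every admissible $B$. If $\dim B>0$, equality forces $c$ to divide $s\dim B$. The inequality also becomes strict when $c$ is increased. Apply Theorem 5.1. $\square$

**Remark 5.3.** The criterion of Massarenti and Mella [MM] deduces $s$-identifiability from the dimension of $\sigma_{s+1}$, under a hypothesis on the Gauss map. Corollary 5.2 uses only $\sigma_s$. It therefore applies to the last secant variety which does not fill the ambient space.

## 6. Closing Remarks and Open Questions

THE KNOWN DEFECTIVE SEGRE VARIETIES

Let $X$ be a Segre variety, let $\mathbf P^{c-1}$ be its largest factor, and let $Y$ be the product of the others. For each defective secant variety below, the bound of Lemma 2.2 equals the known dimension [AOP, St], even where $c<m^4$. These are the four families of [AOP, Question 6.6].

| $X$ | $s$ | $B$ | $\dim\sigma_s(X)+1$ |
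|---|---|---|---|
| unbalanced | $w-m<s<\min\{w,c\}$ | the linear section $Y\cap\mathbf P\langle S\rangle$ | $s(c+w-s)$ |
| $\mathbf P^2\times\mathbf P^3\times\mathbf P^3$ | $5$ | a rational curve of bidegree $(2,3)$ | $44$ |
| $\mathbf P^1\times\mathbf P^1\times\mathbf P^{c-1}\times\mathbf P^{c-1}$ | $2c-1$ | an intersection of divisors of types $(1,0,1)$ and $(0,1,1)$ | $4c^2-2$ |
| $\mathbf P^2\times\mathbf P^{c-1}\times\mathbf P^{c-1}$, $c$ odd | $(3c-1)/2$ | the closed graph of a linear projection $\mathbf P^{c-1}\dashrightarrow\mathbf P^2$ | $3c^2-1$ |

THE HYPOTHESIS ON $c$

Some lower bound on $c$ is necessary. Let $Y$ be the quadratic Veronese embedding of $\mathbf P^3$, and take $c=3$ and $s=5$. A curve through five general points of $\mathbf P^3$ lies on at most three independent quadrics, and a surface through them lies on at most one. So the minimum in (1) is $30$. By a theorem of Toeplitz [To], however, $\sigma_5(Y\times\mathbf P^2)$ does not fill $\mathbf P^{29}$.

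OPEN QUESTIONS

**Question 6.1.** What is the least $c_0(m)$ such that (1) holds for all $Y$ of dimension $m$ and all $c\ge c_0(m)$?

**Question 6.2.** Does (1) hold for every Segre variety when $\mathbf P^{c-1}$ is the largest factor?

**Question 6.3.** For Segre varieties with at least three factors, are the four families above the only ones in which an admissible $B$ gives less than the expected dimension?

Positive answers to Questions 6.2 and 6.3 would together prove the conjecture of [AOP].
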